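# The order of the discrepancy of generalized Kakutani's sequences of partitions

Claude

*Autonomous unpublished manuscript*

## Abstract

When the points of a partition of $[0,1]$ are used as nodes for Quasi-Monte Carlo integration, the error is controlled by their discrepancy. We study the discrepancy $D_n$ of the partition into $k(n)$ intervals produced by $n$ successive $\rho$-refinements, where $\rho$ has intervals of lengths $p_1,\dots,p_m$. We address two questions left open in Infusino's thesis:

**(A)** the order of $D_n$ when the numbers $\log p_j$ are irrationally related;

**(B)** the logarithmic gap between the upper and lower bounds in the critical rational case.

For **(A)** we prove matching upper and lower bounds for every $\rho$, in terms of an explicit Diophantine function. In particular, $D_n=o((\log k(n))^{-1/2})$ with no Diophantine hypothesis, and this is best possible. For two intervals with badly approximable $\log p_1/\log p_2$, the known bound $O((\log\log k(n)/\log k(n))^{1/4})$ is replaced by the optimal one, $O(1/\log k(n))$. For almost every $\rho$ the optimal exponent of $1/\log k(n)$ is $m/2$. For **(B)** we give a simple criterion that decides which of the two known bounds is sharp.

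## Introduction

Kakutani's splitting procedure starts from $[0,1]$ and repeatedly cuts all the longest intervals in a fixed ratio $\alpha:(1-\alpha)$. The resulting partitions are uniformly distributed [13, 2]. Volčič [19] replaced the two pieces by an arbitrary finite partition $\rho$, with lengths $p_1,\dots,p_m$. He proved uniform distribution for these *$\rho$-refinements* and asked how fast the discrepancy $D_n$ tends to zero in terms of the number $k(n)$ of intervals. Carbone [5] answered this for the $LS$-sequences.

The general problem was taken up by Drmota and Infusino [7] and is the core of Infusino's thesis [11]. They identified the refinement process with the tree of Khodak's coding algorithm. In the *rational case*, where all ratios $\log p_i/\log p_j$ are rational, their bounds are optimal except in one critical situation, in which a factor $\log k(n)$ is undecided. In the *irrational case* they treated $m=2$ and obtained
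$$D_n=O\left(\Big(\frac{\log\log k(n)}{\log k(n)}\Big)^{\kappa}\right).$$
Here $\kappa=1/4$ if $\log p_1/\log p_2$ is badly approximable, and $\kappa$ is a small effective constant if $p_1,p_2$ are algebraic.

Later work extended uniform distribution to other initial partitions [3] and to substitution schemes in higher dimensions [16]. The closest result to ours is due to Pollicott and Sewell [15], who extended the logarithmic discrepancy estimates to countable partitions, again under a Diophantine hypothesis. Smilansky and Solomon [17, 18] showed that the error in counting the tiles of an incommensurable substitution admits no power saving. As far as we know, the order of $D_n$ has not been determined for any $\rho$ in the irrational case, and no rate valid for all $\rho$ has been given.

We determine this order for every $\rho$. Let $\|x\|$ be the distance from $x$ to the nearest integer, and put
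$$\psi(q)=\max_{1\le j\le m}\Big\|q\,\frac{\log p_j}{\log p_1}\Big\|\quad(q\in\mathbb Z),\qquad \Theta(t)=\max_{q\ge1}\frac{e^{-t\psi(q)^2}}{q}\quad(t>0).$$
Our main result, Theorem 2.7, says that in the irrational case
$$D_n\le C\,\frac{\Theta(c\log k(n))}{\sqrt{\log k(n)}},\qquad \max_{N\le k(n)\le N^2}D_n\ge c\,\frac{\Theta(C\log N)}{\sqrt{\log N}}$$
for all large $n$ and $N$, with constants $c,C>0$ depending on $\rho$. Some consequences are listed below, with $L=\log k(n)$.

| Irrational case | Bound in [7, 11] | Bound proved here |
|---|---|---|
| every $\rho$ | none | $o(L^{-1/2})$, best possible |
| $m=2$, badly approximable ratio | $O((\log L/L)^{1/4})$ | $O(L^{-1})$, best possible |
| algebraic $p_j$ | $O((\log L/L)^{\kappa})$ for $m=2$ | $O(L^{-1/2-\kappa'})$ for all $m$, with $\kappa'>0$ |
| almost every $\rho$ | none | $O(L^{-m/2}(\log L)^{1+\varepsilon})$, false for $\varepsilon=0$ |

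The upper bound has two ingredients. The first is the sharp error term for the number of leaves of Khodak's tree. The second is the fact that the discrepancy depends only on *differences* of this error term, and these are smaller by a factor $\sqrt L$.

Several tools come from elsewhere. The tree representation and the use of residues are from [7, 11], and the renewal interpretation of the tree can be found in [12]. The link between zeros of Dirichlet polynomials and simultaneous approximation is developed in [8, 14]. The conserved quantity in Lemma 2.5 is a standard device for delay equations [9]. Lemma 2.8 is a quantitative form of the classical exchangeability proof of the Choquet–Deny theorem; exchangeability also enters [19], through the Hewitt–Savage law. Our result in the rational case is an explicit counterpart of a dichotomy found by Adamczewski [1] for substitutions with a second eigenvalue of modulus one. For a different problem in which a logarithmic discrepancy rate is governed by an irrationality exponent, see [10].

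**Section 1** fixes the notation and expresses the discrepancy through Khodak's tree. **Section 2** contains the count of the leaves and the discrepancy bounds in the rational and irrational cases. **Section 3** gives applications, including one to fractals, and **Section 4** lists open problems.

## 1 Preliminary topics

Throughout, $\rho$ is a partition of $[0,1]$ into $m\ge2$ intervals whose lengths, from left to right, are $p_1,\dots,p_m$. Positive constants $c,C,c_0,\dots$, and those implied by $O$, $\ll$ and $\asymp$, may depend on $\rho$. The values of $c$ and $C$ may change from one statement to another. We set
$$a_j=\log\frac1{p_j},\qquad a=\max_j a_j,\qquad a_*=\min_j a_j,\qquad H=\sum_j p_ja_j .$$
The *rank* $r$ of $\rho$ is the dimension of the $\mathbb Q$-span of $a_1,\dots,a_m$. The rational case is $r=1$ and the irrational case is $r\ge2$.

### 1.1 $\rho$-refinements and Khodak's algorithm

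To form the $\rho$-refinement of a partition, one replaces each of its longest intervals by a rescaled copy of $\rho$. Let $\rho^n\omega$ be the result of $n$ refinements of $\omega=\{[0,1]\}$, and let $0=x_0<\dots<x_{k(n)}=1$ be its endpoints. Its discrepancy is
$$D_n=\sup_{0\le u<v\le1}\Big|\frac1{k(n)}\sum_{i=1}^{k(n)}\chi_{[u,v[}(x_i)-(v-u)\Big|.$$

The intervals that occur are indexed by words $w=w_1\cdots w_l$ over $\{1,\dots,m\}$. The empty word corresponds to $[0,1]$, and $I_{wj}$ is the $j$-th piece of $I_w$. The length of $I_w$ is $p_w=e^{-a_w}$, where $a_w=\sum_i a_{w_i}$.

Let $t\in\mathbb R$. The *internal nodes* of Khodak's tree with threshold $e^{-t}$ are the words with $a_w\le t$. Its *external nodes* are the remaining words all of whose proper prefixes are internal. The intervals of the external nodes form a partition $\pi(t)$. We write $M(t)$ for its number of intervals and $D(t)$ for its discrepancy.

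If $0=t_1<t_2<\cdots$ are the distinct values of $a_w$, then $\pi(t)=\rho^n\omega$ for $t_n\le t<t_{n+1}$. For $t\ge-a$ all intervals of $\pi(t)$ have lengths in $[e^{-t-a},e^{-t}[$, so that
$$e^t<M(t)\le e^{t+a}\qquad(t\ge-a).\tag{1}$$

If $v$ is a node, internal or external, then $I_v$ contains exactly $M(t-a_v)$ intervals of $\pi(t)$. Hence $R(t)=e^{-t}M(t)$ satisfies
$$R(t)=e^{-t}\quad(t<0),\qquad R(t)=\sum_jp_jR(t-a_j)\quad(t\ge0).\tag{2}$$

Let $J_1,J_2,\dots$ be independent random letters with $\mathbb P(J_i=j)=p_j$, and let $S_l=a_{J_1}+\dots+a_{J_l}$. Put $U=\sum_wp_w\delta_{a_w}$. Then $U(B)$ is the expected number of $l\ge0$ with $S_l\in B$. Since $M(t)=1+(m-1)\#\{w:a_w\le t\}$, we have
$$R(t)=e^{-t}+(m-1)R_0(t),\qquad R_0(t)=\int_{]-\infty,t]}e^{x-t}\,dU(x).\tag{3}$$
In the sense of measures, this gives
$$dR_0=dU-R_0\,dt,\qquad dR=(m-1)\,dU-R\,dt.\tag{4}$$

### 1.2 Discrepancy and elementary intervals

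For $w=w_1\cdots w_l$, let $\mathcal L(w)$ be the set of words $w_1\cdots w_{i-1}j$ with $1\le i\le l$ and $j<w_i$. The intervals $I_v$ with $v\in\mathcal L(w)$ tile the part of $[0,1]$ to the left of $I_w$. For a node $w$ define
$$E_t(w)=\sum_{v\in\mathcal L(w)}\big(M(t-a_v)-p_vM(t)\big)=e^t\sum_{v\in\mathcal L(w)}p_v\big(R(t-a_v)-R(t)\big).$$
We also set
$$W(t)=\max_j|R(t-a_j)-R(t)|.$$

**Lemma 1.1.** *For $t\ge0$ we have*
$$M(t)D(t)\asymp1+\max_{w\text{ node}}|E_t(w)|\tag{5}$$
*and*
$$W(t)\ll D(t)\ll\sup_{[t/2,\,t]}W+e^{-ct}.\tag{6}$$

*Proof.* Let $k=M(t)$, let $x_i$ be the endpoints of $\pi(t)$, and put $\Delta=\max_i|i-kx_i|$. If $x_i$ is the left endpoint of $I_w$, then $E_t(w)=i-kx_i$. So the maximum in (5) equals $\Delta$. For $x_i<y\le x_{i+1}$, the interval $[0,y[$ contains exactly $i$ of the points $x_1,\dots,x_k$. Hence $\Delta-1\le kD(t)\le2\Delta+1$. Short intervals containing $x_1$ show that $kD(t)\ge1$. This proves (5).

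The number $M(t-a_j)-p_jM(t)=e^tp_j(R(t-a_j)-R(t))$ is a difference of two of the numbers $i-kx_i$. This gives the first inequality in (6).

For the second, note that $\mathcal L(w)$ contains at most $m-1$ words $v$ of each length $l$, and that these have $p_v\le e^{-a_*l}$. If $l\le t/(2a)$, telescoping gives $|R(t-a_v)-R(t)|\le l\sup_{[t/2,t]}W$. For larger $l$ the difference is at most $e^a$, by (1). Summing over $l$ and using (5) completes the proof. ∎

### 1.3 The function $\Theta$

In the irrational case $\psi(q)>0$ for all $q\ne0$.

**Lemma 1.2.** *Let $r\ge2$.*

1. *$\Theta$ is non-increasing, tends to $0$, and satisfies $\Theta(t)\gg t^{-(r-1)/2}$ for $t\ge1$.*
2. *Let $\beta>0$. Then $\Theta(t)=O(t^{-1/(2\beta)})$ if and only if $\inf_{q\ge1}q^\beta\psi(q)>0$.*

*Proof.* Each term in the definition of $\Theta$ decreases to $0$, and the $q$-th term is at most $1/q$. This gives the first two assertions.

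Choose among the $a_j$ a basis of their $\mathbb Q$-span that contains $a_1$, and let $Q=\lceil\sqrt t\,\rceil$. By Dirichlet's theorem there is $1\le q\le Q^{r-1}$ with $\|qa_j/a_1\|\le1/Q$ for all $a_j$ in the basis. Let $b$ be a common denominator of the coordinates of $a_1,\dots,a_m$ in this basis. Then $\psi(bq)\ll1/Q$, and so $\Theta(t)\gg Q^{-(r-1)}$.

If $1/q\ll\psi(q)^{1/\beta}$, then $\Theta(t)\ll\sup_{x>0}x^{1/\beta}e^{-tx^2}\ll t^{-1/(2\beta)}$. The converse follows from
$$\Theta\big(\psi(q)^{-2}\big)\ge\frac1{eq}.\tag{7}$$
∎

## 2 Discrepancy of generalized Kakutani's sequences

### 2.1 Asymptotic results on Khodak's algorithm

In this subsection we assume $r\ge2$. We begin with the error term for the number of external nodes.

**Theorem 2.1.** *There are $c,C>0$ such that, for all large $t$,*
$$\Big|R(t)-\frac{m-1}H\Big|\le C\,\Theta(ct),\qquad\sup_{t-a\le x\le t}\Big|R(x)-\frac{m-1}H\Big|\ge c\,\Theta(Ct).$$

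For $m=2$ and a badly approximable ratio, the sharp error is therefore $O(t^{-1/2})$, where [7, 11] have $O((\log t/t)^{1/4})$. The proof needs four lemmas.

#### Zeros near the imaginary axis

Let $f(z)=1-\sum_jp_je^{-a_jz}$. For $\Re z>0$ we have $f(z)\neq0$ and $\int e^{-zx}\,dU(x)=1/f(z)$. Also $f(0)=0$ and $f'(0)=H$. Put $y_q=2\pi q/a_1$.

**Lemma 2.2.** *There are $\delta\in\,]0,1/2]$ and $c_1>0$ with the following properties.*

1. *The zeros of $f$ in the strip $|\Re z|\le\delta$ can be labelled $z_q$, with $q$ running through a subset of $\mathbb Z$ and $z_0=0$, so that*
$$|z_q-iy_q|\le\frac{\pi}{2a_1},\qquad|f'(z_q)|\ge\frac H2,\qquad\Re z_q\le-c_1\psi(q)^2 .$$
2. *If $|\Re z|\le\delta$ and $|f(z)|\le\delta$, then $f$ has a zero within distance $2|f(z)|/H$ of $z$.*

*Proof.* We have $f'(z)=\sum_jp_ja_je^{-a_jz}$. So there is $0<\kappa\le\pi/(2a_1)$ such that, whenever $\psi(q)\le\kappa$, the inequality $|f'-H|\le H/2$ holds on the disc $K_q=\{|z-iy_q|\le\kappa\}$. On such a disc the map $T(z)=z-f(z)/H$ has Lipschitz constant at most $1/2$. In particular, $f$ has at most one zero there.

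For $z=x+iy$ with $|x|\le1$,
$$\sum_jp_j(1-\cos a_jy)=\Re f(iy)\ll|f(z)|+|x|.$$
Hence $\|a_jy/2\pi\|\ll(|f(z)|+|x|)^{1/2}$ for all $j$. If $q$ is the integer nearest to $a_1y/2\pi$, it follows that
$$|y-y_q|+\psi(q)\ll(|f(z)|+|x|)^{1/2}.\tag{8}$$

Choose $\delta\le\min(1/2,H\kappa/4)$ so small that $|x|\le\delta$ and $|f(z)|\le\delta$ force $\psi(q)\le\kappa$ and $|z-iy_q|\le\kappa/2$. Part 1 follows, the last inequality coming from (8) with $f(z)=0$ and $x\le0$.

In part 2, the closed disc with centre $z$ and radius $2|f(z)|/H$ lies in $K_q$ and is mapped into itself by $T$. It therefore contains a fixed point of $T$. ∎

**Lemma 2.3.** *There is $\kappa_0>0$ such that, for every $q\ge1$ with $\psi(q)\le\kappa_0$, there are real numbers $\xi,\varepsilon_1,\dots,\varepsilon_m$ with*
$$\xi\asymp q,\qquad\xi a_j-\varepsilon_j\in\mathbb Z,\qquad\sum_jp_j\varepsilon_j=0,\qquad\max_j|\varepsilon_j|\asymp\psi(q).$$
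*Moreover, $f$ has a zero $z\neq0$ with*
$$|z-2\pi i\xi|\ll\psi(q)^2,\qquad\max_j|e^{-a_jz}-1|\gg\psi(q).$$

*Proof.* Let $q_j$ be the integer nearest to $qa_j/a_1$, so that $q_1=q$. Put $\xi=H^{-1}\sum_jp_jq_j$ and $\varepsilon_j=\xi a_j-q_j$. Then $\sum_jp_j\varepsilon_j=0$ and $|\xi-q/a_1|\le\psi(q)/H$. Hence $\varepsilon_j=O(\psi(q))$, and $\xi\asymp q$ if $\kappa_0$ is small. The identity $qa_j/a_1-q_j=\varepsilon_j-\varepsilon_1a_j/a_1$ gives $\psi(q)\ll\max_j|\varepsilon_j|$.

The linear terms cancel in $f(2\pi i\xi)=\sum_jp_j(1-e^{-2\pi i\varepsilon_j})$, so $f(2\pi i\xi)=O(\psi(q)^2)$. Lemma 2.2(2) provides the zero $z$. Finally $e^{-a_jz}-1=-2\pi i\varepsilon_j+O(\psi(q)^2)$. For small $\kappa_0$ this gives the last inequality, and hence $z\ne0$. ∎

#### A Diophantine sum

The next lemma bounds the sum of all residues without a logarithmic loss.

**Lemma 2.4.** *Fix $c_2>0$. For $T\ge1$, $h=\Theta(T)$ and $b\in\{0,1\}$,*
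$$\sum_{q\ge1}q^{-b}\exp\big(-2T\psi(q)^2-c_2h^2q^2\big)\ll h^b .$$

*Proof.* Since $q^{-1}e^{-T\psi(q)^2}\le h$, it suffices to prove that
$$\sum_{q\ge1}\exp\big(-T\psi(q)^2-c_2h^2q^2\big)\ll1.$$
For $1\le q\le1/(eh)$ we have $e^{-T\psi(q)^2}\le qh\le1/e$, that is, $\psi(q)\ge T^{-1/2}$.

Let $u(q)\in[-\frac12,\frac12[^m$ be congruent to $(qa_j/a_1)_j$ modulo $\mathbb Z^m$, so that $|u(q)|_\infty=\psi(q)$. Split the positive integers into the blocks $l\le ehq<l+1$, for $l\ge0$. Distinct $q,q'$ in one block satisfy
$$|u(q)-u(q')|_\infty\ge\psi(q-q')\ge T^{-1/2}.$$
By comparing volumes, a block contains at most $(2s+1)^m$ integers with $\psi(q)\le sT^{-1/2}$, for $s=1,2,\dots$. The $l$-th block thus contributes at most
$$e^{-c_2l^2/e^2}\sum_{s\ge1}(2s+1)^me^{-(s-1)^2},$$
which is summable over $l$. ∎

#### A conserved quantity

**Lemma 2.5.** *There is $C_1>0$ such that, for $t\ge a$ and $q\ge1$ with $\psi(q)\le\kappa_0$,*
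$$\sup_{[t-a,\,t]}\Big|R-\frac{m-1}H\Big|\gg\frac{e^{-C_1t\psi(q)^2}}q,\qquad\sup_{[t-a,\,t]}W\gg\psi(q)\,\frac{e^{-C_1t\psi(q)^2}}q .$$

*Proof.* Let $z$ be the zero from Lemma 2.3. Then $|1+z|\ll q$, and $|\Re z|\le C_1\psi(q)^2$ for a suitable $C_1$. Define
$$\Phi_t(\varphi)=\sum_jp_je^{-a_jz}\int_{t-a_j}^t\varphi(x)e^{-zx}\,dx .$$
For $t\ge a$ we have
$$|\Phi_t(\varphi)|\ll e^{C_1t\psi(q)^2}\sup_{[t-a,\,t]}|\varphi|.\tag{9}$$

Since $\sum_jp_je^{-a_jz}=1$, direct integration gives
$$\Phi_t(1)=0,\qquad\Phi_0(R)=\sum_jp_je^{-a_jz}\,\frac{e^{(1+z)a_j}-1}{1+z}=\frac{m-1}{1+z}.$$
The function $t\mapsto\Phi_t(R)$ is locally absolutely continuous. Its derivative is almost everywhere $e^{-zt}\big(R(t)-\sum_jp_jR(t-a_j)\big)$, which vanishes for $t\ge0$ by (2). So it is constant on $[0,\infty[$. Moreover $\Phi_t(R(\cdot-a_j))=e^{-a_jz}\Phi_{t-a_j}(R)$. For $t\ge a$ we obtain
$$\Phi_t\Big(R-\frac{m-1}H\Big)=\frac{m-1}{1+z},\qquad\Phi_t\big(R(\cdot-a_j)-R\big)=(e^{-a_jz}-1)\frac{m-1}{1+z}.$$
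Both claims now follow from (9) and Lemma 2.3. ∎

#### Proof of Theorem 2.1

*Lower bound.* In the maximum defining $\Theta(C_1t)$, the terms with $\psi(q)>\kappa_0$ are exponentially small in $t$. By Lemma 1.2(1), for large $t$ the maximum is attained at some $q$ with $\psi(q)\le\kappa_0$. Apply Lemma 2.5 to this $q$.

*Upper bound.* For $0<h\le1$, let $G_h$ be the centred Gaussian density of variance $h^2$. Put $F_0=U*G_h$ and $F_1=R_0*G_h$. Laplace inversion gives
$$F_b(x)=\frac1{2\pi i}\int_{\Re z=\delta/2}\frac{e^{zx+h^2z^2/2}}{(1+z)^bf(z)}\,dz\qquad(b=0,1).$$
We shall move the line of integration to the left. By Lemma 2.2(2),
$$|f(z)|\gg\min\big(1,\inf_q|z-z_q|\big)\qquad(|\Re z|\le\delta/2).\tag{10}$$

Choose $\sigma\in[\delta/4,\delta/2]$ with $|\sigma+\Re z_q|\ge\delta/(32q^2)$ for all $q\ne0$. This is possible because the excluded values have measure at most $\pi^2\delta/48<\delta/4$. A zero $z_q$ within distance $1$ of $-\sigma+iy$ has $|q|\ll1+|y|$. So (10) gives
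$$|f(-\sigma+iy)|\gg(1+|y|)^{-2}.$$
It also gives $|f|\gg1$ on the horizontal segments $\Im z=(2l+1)\pi/a_1$, $|\Re z|\le\delta/2$, for $l\in\mathbb Z$.

We may therefore shift the line to $\Re z=-\sigma$. All poles crossed are simple, and the residue at $0$ is $1/H$. Using Lemma 2.2(1) for the other residues, we get, for $x\ge0$ and some $c_2>0$,
$$\Big|F_b(x)-\frac1H\Big|\ll\sum_{q\ge1}q^{-b}\exp\big(-c_1x\psi(q)^2-c_2h^2q^2\big)+h^{-3}e^{-\sigma x}.$$

Now let $t$ be large, and take $T=c_1t/4$ and $h=\Theta(T)$. By Lemma 1.2(1), $h^{-3}e^{-\sigma t/2}\ll h$. Lemma 2.4 then gives
$$F_0(x)\ll1,\qquad F_1(x)=\frac1H+O(h)\qquad(x\ge t/2).$$

Since $U$ is a positive measure, the first estimate implies $U([x,x+h])\ll h$ for $x\ge t/2$. By (4) and the boundedness of $R_0$,
$$|R_0(t+u)-R_0(t)|\ll h+|u|$$
for $|u|\le t/2$. The same bound is trivial for $|u|>t/2$. Integrating against $G_h(u)\,du$ yields $R_0(t)=F_1(t)+O(h)=1/H+O(h)$. The upper bound follows from (3), since $e^{-t}\ll h$. ∎

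### 2.2 Discrepancy bounds in the rational case

Here $a_j=n_j\Lambda$, with positive integers $n_j$ whose greatest common divisor is $1$. The polynomial $P(z)=1-\sum_jz^{n_j}$ has the simple zero $e^{-\Lambda}$, and its other zeros have larger modulus. As in [11], write the smallest modulus of the other zeros as $e^{-\Lambda(1-\eta)}$, and let $d+1$ be the largest multiplicity of a zero of that modulus.

For $\eta\ne1$ the bounds of [7, 11] are optimal. For $\eta=1$ they give the upper bound $(\log k(n))^{d+1}/k(n)$ and, infinitely often, the lower bound $(\log k(n))^{d}/k(n)$, up to constants. We close this gap.

Let $\eta=1$. We call a zero $\zeta$ of $P$ *dominant* if $|\zeta|=1$ and its multiplicity is $d+1$. We call it *geometric* if
$$(\zeta^{n_1},\zeta^{n_2},\dots,\zeta^{n_m})=(1,u,\dots,u^{m-1})\quad\text{for some }u\in\mathbb C .$$

**Theorem 2.6.** *Suppose that $r=1$ and $\eta=1$. Put $d^*=d$ if every dominant zero is geometric, and $d^*=d+1$ otherwise. Then*
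$$0<\limsup_{n\to\infty}\frac{k(n)\,D_n}{(\log k(n))^{d^*}}<\infty .$$

*Proof.* For a dominant zero $\zeta$ put $B_j(\zeta)=\sum_{i<j}\zeta^{n_i}$. The vector $(1-\zeta^{n_j})_j$ is non-zero, because $\sum_j\zeta^{n_j}=1\ne m$. We claim that $\zeta$ is geometric if and only if
$$B_j(\zeta)=\lambda_\zeta(1-\zeta^{n_j})\qquad(1\le j\le m)\tag{11}$$
for some $\lambda_\zeta\in\mathbb C$. If $\zeta$ is geometric, then $u\ne1$ and we take $\lambda_\zeta=1/(1-u)$. Conversely, assume (11). Then $B_2\ne0$ gives $\lambda_\zeta\ne0$, and $B_1=0$ gives $\zeta^{n_1}=1$. Subtracting consecutive equations gives $\zeta^{n_{j+1}}=(1-1/\lambda_\zeta)\zeta^{n_j}$. This proves the claim.

It suffices to consider $t=\ell\Lambda$ with $\ell$ an integer, and then $\log M(t)\asymp\ell$. We have
$$\sum_{\ell\ge0}M(\ell\Lambda)z^\ell=\frac1{1-z}\Big(1+\frac{m-1}{P(z)}\Big).$$
Since $P(1)=1-m$, the poles of this function are exactly the zeros of $P$, with the same multiplicities. By partial fractions there are constants $c'$ and $c_\zeta\neq0$ such that
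$$X(\ell):=M(\ell\Lambda)-c'e^{\Lambda\ell}=\ell^d\sum_\zeta c_\zeta\zeta^{-\ell}+O(\tau(\ell))\qquad(\ell\ge-\max_jn_j).$$
Here $\zeta$ runs through the dominant zeros, $\tau(\ell)=(1+|\ell|)^{d-1}$ if $d\ge1$, and $\tau(\ell)=e^{-c\ell}$ if $d=0$. In both cases $\sum_{0\le\ell\le N}\tau(\ell)\ll N^d$. For $\ell\ge0$ put
$$b_j(\ell)=\sum_{i<j}X(\ell-n_i)=\ell^d\sum_\zeta c_\zeta B_j(\zeta)\zeta^{-\ell}+O(\tau(\ell)).$$
The exponential main terms cancel in $E_t(w)$. So, for $\ell\ge1$ and every node $w$,
$$E_{\ell\Lambda}(w)=\sum_{i}b_{w_i}(\ell-n_{w_1}-\dots-n_{w_{i-1}})+O(\ell^d).\tag{12}$$
By (5), it remains to find the order of $\max_w|E_{\ell\Lambda}(w)|$.

*Case 1: every dominant zero is geometric.* Let $\varphi(\ell)=\ell^d\sum_\zeta c_\zeta\lambda_\zeta\zeta^{-\ell}$. By (11),
$$b_j(\ell)=\varphi(\ell)-\varphi(\ell-n_j)+O(\tau(\ell)).$$
The sum in (12) telescopes and is $O(\ell^d)$.

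For the one-letter word $w=2$ we have
$$E_{\ell\Lambda}(w)=X(\ell-n_1)-p_1X(\ell)=\ell^d\sum_\zeta c_\zeta(\zeta^{n_1}-p_1)\zeta^{-\ell}+o(\ell^d).$$
The trigonometric sum has non-zero coefficients, hence positive mean square. Thus $|E_{\ell\Lambda}(w)|\gg\ell^d$ infinitely often.

*Case 2: some dominant zero $\zeta_0$ is not geometric.* The bound $O(\ell^{d+1})$ is immediate from (12). Since (11) fails for $\zeta_0$, there are letters $i,j$ such that
$$A(\zeta)=B_i(\zeta)(1-\zeta^{n_j})-B_j(\zeta)(1-\zeta^{n_i})$$
does not vanish at $\zeta_0$. Put $s=n_i+n_j$. For $\ell\ge s$ define the real numbers
$$g(\ell)=b_i(\ell)+b_j(\ell-n_i)-b_j(\ell)-b_i(\ell-n_j)=\ell^d\sum_\zeta c_\zeta A(\zeta)\zeta^{-\ell}+o(\ell^d).$$
The last trigonometric sum is bounded and has positive mean square. Hence $\sum_{s\le\ell\le N}|g(\ell)|\gg N^{d+1}$ for large $N$. Selecting a residue class modulo $s$, we find $\ell\in\,]N-s,N]$ with
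$$\sum_{0\le\nu<\lfloor\ell/s\rfloor}|g(\ell-\nu s)|\gg\ell^{d+1}.$$

Let $w$ consist of $\lfloor\ell/s\rfloor$ two-letter blocks, numbered from $0$. Block $\nu$ is $ij$ if $g(\ell-\nu s)\ge0$, and $ji$ otherwise. Let $w'$ be built with the opposite choices. Both words are internal nodes, and (12) gives
$$E_{\ell\Lambda}(w)-E_{\ell\Lambda}(w')=\sum_\nu|g(\ell-\nu s)|+O(\ell^d)\gg\ell^{d+1}.$$
∎

**Example.** Let $\alpha=(\sqrt5-1)/2$, and let $\rho$ have two intervals of length $\alpha^2$ and one of length $\alpha^3$. Then $P(z)=(1+z)(1-z-z^2)$, so $\eta=1$, $d=0$, and the only dominant zero is $-1$. The order $(\alpha^2,\alpha^3,\alpha^2)$ gives $D_n\asymp1/k(n)$. For the order $(\alpha^2,\alpha^2,\alpha^3)$ the sharp bound is $O(\log k(n)/k(n))$.

### 2.3 Discrepancy bounds in the irrational case

We return to the assumption $r\ge2$ and come to the main result.

**Theorem 2.7.** *Let $\rho$ be any finite partition for which $\log p_1,\dots,\log p_m$ are irrationally related. There are $c,C>0$ such that*
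$$D_n\le C\,\frac{\Theta(c\log k(n))}{\sqrt{\log k(n)}}$$
*for all large $n$, and*
$$\max_{n:\ N\le k(n)\le N^2}D_n\ \ge\ c\,\frac{\Theta(C\log N)}{\sqrt{\log N}}$$
*for all large real $N$.*

We need two more lemmas. The first produces the factor $1/\sqrt{\log k(n)}$.

**Lemma 2.8.** *For $t\ge2a$,*
$$W(t)\ll\frac1{\sqrt t}\,\sup_{[t/2,\,t]}\Big|R-\frac{m-1}H\Big| .$$

*Proof.* Let $V=R-(m-1)/H$ and $l=\lfloor t/(2a)\rfloor$, so that $t-S_l\in[t/2,t]$. The function $V$ satisfies the recurrence in (2). Iterating it gives
$$V(t)=\mathbb E\,V(t-S_l),\qquad V(t-a_j)=\frac1{p_j}\,\mathbb E\big[\chi_{\{J_1=j\}}V(t-S_l)\big].$$
Since $S_l$ is symmetric in $J_1,\dots,J_l$, the second formula remains true with any $J_i$, $i\le l$, in place of $J_1$. Average over $i$, and let $N_j$ be the number of $i\le l$ with $J_i=j$. We obtain
$$V(t-a_j)-V(t)=\mathbb E\Big[\Big(\frac{N_j}{lp_j}-1\Big)V(t-S_l)\Big].$$
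The variable $N_j$ is binomial with mean $lp_j$. Hence $\mathbb E|N_j/(lp_j)-1|\le(lp_j)^{-1/2}\ll t^{-1/2}$. ∎

The lower bound for $W$ in Lemma 2.5 is too weak when $\psi(q)$ is much smaller than $t^{-1/2}$. In that range the measure $U$ forms narrow clusters, and we exploit these instead.

**Lemma 2.9.** *There is $c_0>0$ such that, for all large $t$ and all $q\ge1$ with $\psi(q)\le c_0/\sqrt t$,*
$$\sup_{[2t/3,\,t]}W\gg\frac1{q\sqrt t}.$$

*Proof.* Take $\xi,\varepsilon_1,\dots,\varepsilon_m$ from Lemma 2.3. Fix $j$ for which $\varepsilon=|\varepsilon_j|$ is maximal, so that $\varepsilon>0$. Put
$$l_0=\lfloor t/a_*\rfloor,\qquad K=1+a/a_*,\qquad y=2\varepsilon\sqrt{Kl_0},\qquad\nu=\lceil6\sqrt{Kl_0}\,\rceil .$$
Then $\nu\ll\sqrt t$. If $c_0$ is small enough, we also have $3y\le\nu\varepsilon\le1/2$. Note that $S_l\le t$ implies $l\le l_0$, and that an interval of length $a$ contains at most $K$ of the points $S_l$.

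The sums $Y_l=\varepsilon_{J_1}+\dots+\varepsilon_{J_l}$ have independent centred increments, and $\xi S_l\equiv Y_l\pmod1$. By Kolmogorov's maximal inequality, the event $\Omega=\{\max_{l\le l_0}|Y_l|\le y\}$ fails with probability at most $l_0\varepsilon^2/y^2=1/(4K)$. Let
$$B=\{x\in[t-a,t]:\ \|\xi x\|\le y\}.$$
The walk $(S_l)$ always visits $[t-a,t]$, so on $\Omega$ it visits $B$. Hence $U(B)\ge3/4$.

On the other hand, for $x\in B$ we have $\|\xi(x-\nu a_j)\|\ge\nu\varepsilon-y>y$. So on $\Omega$ the walk avoids $B-\nu a_j$, and $U(B-\nu a_j)\le K/(4K)=1/4$.

The set $B$ is a disjoint union of $O(q)$ closed intervals, possibly degenerate. One of them, say $I=[x,x']$, therefore satisfies
$$U(I)-U(I-\nu a_j)\gg1/q .$$
Let $Z(u)=R(u)-R(u-\nu a_j)$. By (4),
$$(m-1)\big(U(I)-U(I-\nu a_j)\big)=Z(x')-Z(x-)+\int_IZ(u)\,du\ll\sup_{[t-a-1,\,t]}|Z| .$$
For large $t$, telescoping bounds the last supremum by $\nu\sup_{[2t/3,t]}W$. The lemma follows. ∎

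*Proof of Theorem 2.7.* Combining (6), Lemma 2.8 and Theorem 2.1, we get
$$D(t)\ll\frac1{\sqrt t}\sup_{[t/4,\,t]}\Big|R-\frac{m-1}H\Big|+e^{-ct}\ll\frac{\Theta(c't)}{\sqrt t}$$
for some $c'>0$. The exponential term is absorbed by Lemma 1.2(1). If $\pi(t)=\rho^n\omega$, then $t<\log k(n)\le t+a$ by (1). This proves the upper bound.

For the lower bound let $t$ be large, and let $q$ attain the maximum in $\Theta(C_1t)$. As in the proof of Theorem 2.1, $\psi(q)\le\kappa_0$. If $\psi(q)>c_0/\sqrt t$, we apply Lemma 2.5. Otherwise we apply Lemma 2.9 and use $1/q\ge\Theta(C_1t)$. In both cases
$$\sup_{[2t/3,\,t]}W\gg\frac{\Theta(C_1t)}{\sqrt t},$$
and by (6) the same holds with $D$ in place of $W$. Take $t=\frac32\log N$. For large $N$, (1) gives $N\le M(x)\le N^2$ for all $x\in[2t/3,t]$, and the proof is complete. ∎

Together with Lemma 1.2, the theorem immediately gives the following.

**Corollary 2.10.** *Let $\rho$ have rank $r\ge2$.*

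1. *$D_n=o\big((\log k(n))^{-1/2}\big)$.*
2. *$D_n\gg(\log k(n))^{-r/2}$ for infinitely many $n$.*
3. *For every $\beta>0$,*
$$D_n=O\Big((\log k(n))^{-\frac12-\frac1{2\beta}}\Big)\quad\Longleftrightarrow\quad\inf_{q\ge1}q^\beta\psi(q)>0 .$$

## 3 Applications

### 3.1 Kakutani's sequences

Let $p_1=\alpha$, $p_2=1-\alpha$ and $\gamma=\log(1-\alpha)/\log\alpha$. Then $\psi(q)=\|q\gamma\|$, and $\alpha\mapsto\gamma$ is a bijection from $]0,1[$ onto $]0,\infty[$.

**Corollary 3.1.**

1. *Let $\gamma$ be irrational. Then $D_n=O(1/\log k(n))$ if and only if $\gamma$ is badly approximable. The estimate $D_n=o(1/\log k(n))$ never holds.*
2. *Let $\gamma$ be irrational with irrationality exponent $\mu$. The supremum of all $\kappa$ with $D_n=O((\log k(n))^{-\kappa})$ is $\mu/(2\mu-2)$, read as $1/2$ if $\mu=\infty$.*
3. *For every positive function $g$ decreasing to $0$, there is $\alpha$ with irrational $\gamma$ for which $D_n$ is not $O\big(g(k(n))/\sqrt{\log k(n)}\big)$.*

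*Proof.* Parts 1 and 2 follow from Corollary 2.10, because $\mu-1$ is the infimum of all $\beta$ with $\inf_qq^\beta\|q\gamma\|>0$.

For part 3, choose the partial quotients of $\gamma$ inductively so that the denominators $Q_i$ of its convergents satisfy $g(e^{Q_{i+1}})\le1/(iQ_i)$. Let $N=e^{Q_{i+1}}$. Since $\|Q_i\gamma\|<1/Q_{i+1}$, for large $i$ we have
$$\Theta(C\log N)\ge\frac{e^{-C/Q_{i+1}}}{Q_i}\ge\frac i2\,g(N).$$
Now apply the lower bound of Theorem 2.7. ∎

**Example.** For $\alpha=1/3$ we have $\gamma=1-\log2/\log3$. By a theorem of Wu and Wang [20], integers $u_0,u_1,u_2$ with $u=\max(|u_1|,|u_2|)$ large satisfy $|u_0+u_1\log2+u_2\log3|\ge u^{-4.12}$. Corollary 2.10(3) with $\beta=4.12$ gives $D_n=O((\log k(n))^{-0.62})$.

### 3.2 Sequences related to algebraic numbers

Suppose that the $p_j$ are algebraic and $r\ge2$, and choose $j$ with $a_j/a_1$ irrational. Baker's theorem [4] gives an effective $\beta$ such that $|qa_j-q'a_1|\ge\max(2,q,|q'|)^{-\beta}$ for all integers $q\ge1$ and $q'$. Hence, for any number of intervals,
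$$D_n=O\big((\log k(n))^{-\frac12-\frac1{2\beta}}\big).$$

The lower bound in Corollary 2.10(2) is attained in every rank. Let $\theta_j=2^{(j-1)/m}$ and $p_j=x^{\theta_j}$, where $x\in\,]0,1[$ solves $\sum_jx^{\theta_j}=1$. The numbers $1=\theta_1,\theta_2,\dots,\theta_m$ form a basis of a real number field, so $r=m$. By Perron's theorem (see [6, Chapter V]), such a basis satisfies $\inf_qq^{1/(m-1)}\max_j\|q\theta_j\|>0$. Therefore
$$0<\limsup_{n\to\infty}\,(\log k(n))^{m/2}D_n<\infty .$$

### 3.3 Almost all partitions

**Corollary 3.2.** *Fix $m\ge2$. For Lebesgue almost every probability vector $(p_1,\dots,p_m)$, the estimate*
$$D_n=O\left(\frac{(\log\log k(n))^{1+\varepsilon}}{(\log k(n))^{m/2}}\right)$$
*holds for every $\varepsilon>0$ and fails for $\varepsilon=0$.*

*Proof.* The map $p\mapsto\theta=(a_2/a_1,\dots,a_m/a_1)$ is a diffeomorphism from the open simplex onto $]0,\infty[^{m-1}$. Its inverse is $p_j=x^{\theta_j}$, where $\theta_1=1$ and $\sum_jx^{\theta_j}=1$. So it preserves null sets in both directions.

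We use Khintchine's theorem [6, Chapter VII]. For decreasing $\phi$, the inequality $\max_j\|q\theta_j\|<\phi(q)$ has infinitely many solutions for almost no or almost all $\theta$, according as $\sum_q\phi(q)^{m-1}$ converges or diverges. Thus, for almost every $p$ and all $\varepsilon>0$,
$$\inf_{q\ge1}q(\log2q)^{1+\varepsilon}\psi(q)^{m-1}>0,\qquad\liminf_{q\to\infty}\,q(\log q)\,\psi(q)^{m-1}=0 .$$

By the first relation, $1/q\ll\psi(q)^{m-1}(\log t)^{1+\varepsilon}$ for $q\le t^m$ and large $t$. The terms of $\Theta(t)$ with $q>t^m$ are below $t^{-m}$. Hence $\Theta(t)\ll t^{-(m-1)/2}(\log t)^{1+\varepsilon}$.

For $t=\psi(q)^{-2}$ with $q\ge2$, the first relation also gives $\log t\ll\log q$. So (7) yields
$$\frac{t^{(m-1)/2}\,\Theta(t)}{\log t}\gg\frac1{q(\log q)\,\psi(q)^{m-1}},$$
which is unbounded by the second relation. Theorem 2.7 gives both assertions. ∎

### 3.4 The irrational case on fractals

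Let $F$ be the attractor of $m$ contracting similarities $\varphi_1,\dots,\varphi_m$ satisfying the open set condition. Equip $F$ with its normalized Hausdorff measure, and let $p_j$ be the measure of $\varphi_j(F)$. The elementary set $F_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_l}(F)$ has measure $p_w$, and $F_v\cap F_w$ is a null set when neither word is a prefix of the other.

As in [11], we repeatedly split the cells of largest measure. The partitions obtained consist of the sets $F_w$ with $w$ an external node. In each cell choose a point outside the countably many null overlaps just mentioned. The *elementary discrepancy* $D_n^{\mathscr E}$ is the supremum over all words $w$ of the absolute difference between $p_w$ and the proportion of chosen points in $F_w$.

**Theorem 3.3.** *If $\log p_1,\dots,\log p_m$ are irrationally related, then Theorem 2.7 and Corollary 2.10 hold with $D_n^{\mathscr E}$ in place of $D_n$.*

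*Proof.* Consider the partition with threshold $e^{-t}$. If $w$ is a node, the difference in question equals $p_w|R(t-a_w)-R(t)|/R(t)$. Otherwise $F_w$ contains at most one chosen point and $p_w<e^{-t}$, so the difference is at most $e^{-t}$.

One-letter words give the first inequality of (6) for the elementary discrepancy. The telescoping argument of Lemma 1.1 gives the second. The proof of Theorem 2.7 uses no other property of the discrepancy. ∎

## 4 Conclusions and open problems

Theorems 2.6 and 2.7, together with the results of Drmota and Infusino for $\eta\ne1$, give sharp discrepancy bounds for every finite partition $\rho$. In the irrational case the optimal exponent of $1/\log k(n)$ always lies between $1/2$ and $r/2$. Its value is determined by the simultaneous approximation properties of the ratios $\log p_j/\log p_1$.

Our lower bound holds for some $n$ in every range $N\le k(n)\le N^2$ with $N$ large. We do not claim it for every $n$, and it remains open how small $D_n$ can be along a subsequence.

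It would also be interesting to extend Theorem 2.7 to the countable partitions of [15] and to the schemes with several prototiles of [16]. In the countable setting the steps $a_j$ are unbounded, and the packing argument of Lemma 2.4 is no longer finite-dimensional.
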